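# The Strongest Tame Logic on Nowhere Dense Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lindström theorem for nowhere dense classes of relational structures. Call a logic *tame* if each of its formulae has bounded VC dimension on every nowhere dense class. We show that a logic closed under first-order operations and relativisation is tame if and only if, on every such class, its formulae become first-order after adding relations on the cliques of a first-order definable biclique-free graph. Thus, reduction to first-order logic through clique guards, which underlies the recent metatheorem for the counting logic cgFOC [van Bergerem and Schweikardt, 2026], accounts for all tame logics once definable guards are admitted. It follows that there is a largest tame logic. It also follows that every query of a tame logic has an index of almost-linear size for constant-time testing and counting and for constant-delay enumeration. For classes of bounded expansion, unary relations suffice.

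Our main tool is that, in the limit of a nowhere dense class, the union of all guards is a chordal graph. The same tool gives an almost-linear-time algorithm on nowhere dense classes that subsumes any fixed number of rounds of the Weisfeiler–Leman algorithm of any fixed dimension.

## 1 Introduction

An algorithmic metatheorem pairs a logic with a family of classes of structures, and one may try to strengthen it on either side. For first-order logic (FO) on graphs, the limits on the side of the structures are known. Grohe, Kreutzer, and Siebertz [13] solved FO model checking in almost-linear time on nowhere dense classes. By Adler and Adler [1], a subgraph-closed class is nowhere dense exactly if all FO formulae have bounded VC dimension on it. Dreier, Mählmann, and Toruńczyk [8] recently extended fixed-parameter tractability to all monadically dependent graph classes, which settles the hereditary case.

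On the side of the logic, progress has come one fragment at a time. The counting logic FOC of Kuske and Schweikardt [16] is intractable on trees, whereas its fragment $\mathrm{FOC}_1$ is tractable on nowhere dense classes [14]. Van Bergerem, Lange, and Schweikardt [2] introduced the larger fragment cgFOC, in which counts may be compared on cliques of the Gaifman graph, and bounded its VC dimension on nowhere dense classes. Van Bergerem and Schweikardt [3] then obtained constant-time query answering and constant-delay enumeration for cgFOC on these classes. Their algorithm stores the outcomes of all comparisons as new relations on cliques and evaluates an FO formula on the expanded structure.

Particular relaxations of the guards are known to fail [2]. This leaves open whether a different mechanism yields a stronger well-behaved logic, and even whether two well-behaved logics can always be combined.

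We answer both questions for VC dimension, and for arbitrary logics. Of a *logic*, we only require closure under first-order operations and relativisation (see Section 2). It need not have a syntax, and its queries need not be computable. A logic is *tame* if each of its queries has bounded VC dimension on every nowhere dense class.

Let $\mathcal C$ be a class of $\sigma$-structures. A *guard* for $\mathcal C$ is an $\mathrm{FO}[\sigma]$ formula $\gamma(x,y)$ such that, for some $t$ and all $\mathcal A\in\mathcal C$,

- $\gamma$ defines a reflexive and symmetric relation containing the edges of the Gaifman graph of $\mathcal A$, and
- the resulting graph $\gamma(\mathcal A)$ has no subgraph $K_{t,t}$.

A *$\gamma$-clique* is a tuple whose entries pairwise satisfy $\gamma$. A query $Q$ *reduces to FO* on $\mathcal C$ if there are a guard $\gamma$ and an FO formula $\psi$ such that every $\mathcal A\in\mathcal C$ has an expansion $\mathcal A^+$, by relations consisting of $\gamma$-cliques, with $\psi(\mathcal A^+)=Q(\mathcal A)$.

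**Theorem 1 (Lindström Theorem).** *For every logic $\mathcal L$, the following are equivalent.*

*(a) $\mathcal L$ is tame.*

*(b) No binary query of $\mathcal L$ defines all graphs, as induced subgraphs, on a nowhere dense class.*

*(c) Every query of $\mathcal L$ reduces to FO on every nowhere dense class.*

*The equivalence also holds with classes of bounded expansion in place of nowhere dense classes throughout. In that case, the new relations in (c) can be chosen unary.*

The reduction in [3] is the instance of (c) in which the guard says "equal or adjacent". The formula "distance at most 2", which leads to hardness in [2], is not a guard on stars. Together with [1], Theorem 1 shows that FO and nowhere denseness delimit each other: the subgraph-closed classes cannot be enlarged, and the logic can be enlarged only by guarded relations.

**Corollary 2.**

*(i) There is a tame logic that contains all tame logics.*

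*(ii) Let $Q$ be a query of a tame logic, let $\mathcal C$ be nowhere dense, and let $\varepsilon>0$. Every $\mathcal A\in\mathcal C$ has a data structure of size $O(|A|^{1+\varepsilon})$ that supports constant-time testing, constant-time grouped counting, and constant-delay enumeration for $Q(\mathcal A)$. It is computable in polynomial time from $\mathcal A$ and $Q(\mathcal A)$.*

*(iii) Assume $\mathsf{FPT}\ne\mathsf{AW}[*]$. A logic is tame if and only if FO model checking is fixed-parameter tractable on the hereditary closure of every graph class that one of its binary queries defines on a nowhere dense class.*

The obstacle in proving Theorem 1 is that an abstract query offers no syntax to induct on. Moreover, the number of new relations must not depend on the structure. The usual decompositions of nowhere dense graphs need $n^\varepsilon$ colours, and the quantifier elimination available for bounded expansion [10] provably fails [12].

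The proof has three parts. (1) In a saturated model of the theory of a nowhere dense class, the union of all guards is chordal (Lemma 9). (2) A query of a tame logic passes only a bounded amount of information across a small local separator. Otherwise, a sparse extension of the input encodes all graphs (Lemma 11). (3) We remove simplicial vertices of the chordal graph one at a time, and we show that the information stored on cliques determines the query (Lemma 13).

Our second result applies chordality to unrestricted counting. Let $\mathsf C_q$ consist of the formulae of quantifier rank at most $q$ with quantifiers $\exists^{\ge m}$ for arbitrary $m$. The number of $\mathsf C_q$-types grows with the structure. Nevertheless, a canonical refinement of them can be computed as fast as a single FO query.

**Theorem 3 (Counting Types).** *Let $\mathcal C$ be nowhere dense, $k,q\in\mathbb N$, and $\varepsilon>0$. There are $q'\in\mathbb N$ and an algorithm that preprocesses given $\mathcal A,\mathcal B\in\mathcal C$ in time $O((|A|+|B|)^{1+\varepsilon})$. Afterwards, it assigns a* name *in constant time to any given $k$-tuple of either structure, such that*

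*(a) tuples with the same name have the same $\mathsf C_q$-type, and*

*(b) tuples with the same $\mathsf C_{q'}$-type have the same name.*

A name determines the values of all FOC expressions with at most $q$ nested bound variables, whatever their numerical predicates. The case $k=0$ concerns the Weisfeiler–Leman algorithm, by its correspondence with counting logic [6]. For any fixed dimension and number of rounds, we obtain an isomorphism-invariant test in almost-linear time that distinguishes all pairs of structures in $\mathcal C$ distinguished by that algorithm.

The scope of these results is limited in two ways.

(i) Theorem 1 does not characterise tractable model checking for $\mathcal L$ itself. A tame logic may contain undecidable sentences, and an encoding of all graphs may be too large to yield hardness, cf. [18].

(ii) Theorem 3 leaves a gap between $q$ and $q'$. Its proof uses compactness, and we do not claim that the constants are computable.

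Closest in spirit to Theorem 1, apart from Lindström's characterisation of FO on infinite structures [17], is work of Bojańczyk and Ohlmann [4]. Under a bounded-treewidth assumption, they characterise MSO transductions by their effect on cut-rank. For the particular case of modulo-counting logic, a reduction to FO on classes of bounded expansion is due to Nešetřil, Ossona de Mendez, and Siebertz [21]. Mählmann et al. [18] consider the opposite direction, fixing a logic and determining the classes on which it is dependent. Our use of local separators follows Pilipczuk, Siebertz, and Toruńczyk [22], who build on Podewski and Ziegler [23] and Ivanov [15].

Section 2 collects definitions and known results. In Section 3, we state our tools and derive Theorem 1 and Corollary 2. Section 4 proves Theorem 3. The tools are proved in Sections 5 and 6, and Section 7 lists open questions.

## 2 Preliminaries

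We write $[m,n]$ for the integers from $m$ to $n$, and $[n]:=[1,n]$. For a tuple $\bar a$ and a set $I$ of positions, $\bar a_I$ is the corresponding subtuple. We identify assignments to finite sets of variables with tuples.

**Graphs and Structures.** Signatures are finite and relational, and structures are finite, unless stated otherwise. The universe of $\mathcal A$ is $A$, and its Gaifman graph is $G_{\mathcal A}$.

Two tuples of vertices are *$r$-separated* by a set $S$ if every path of length at most $r$ from an entry of one to an entry of the other meets $S$. Paths of length 0 count, and the condition is void for $r<0$. In a structure, paths are taken in the Gaifman graph unless we name another graph.

A graph is *chordal* if it has no induced cycle of length at least 4. A vertex is *simplicial* if its neighbours form a clique. By Dirac's theorem [7], a finite chordal graph is complete or has two non-adjacent simplicial vertices.

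**Logics.** A $k$-ary *query* on $\sigma$-structures is an isomorphism-invariant map $\mathcal A\mapsto Q(\mathcal A)\subseteq A^k$. A *logic* $\mathcal L$ assigns to each signature $\sigma$ a set $\mathcal L[\sigma]$ of queries, subject to two conditions.

- Every query defined by an FO formula from the relations in $\sigma$ and finitely many queries in $\mathcal L[\sigma]$ belongs to $\mathcal L[\sigma]$.
- If $Q\in\mathcal L[\sigma]$, $\tau\supseteq\sigma$, and $U\in\tau\setminus\sigma$ is unary, then $Q^U\in\mathcal L[\tau]$. Here, $Q^U$ evaluates $Q$ on the $\sigma$-reduct of the substructure induced by $U$. It is empty if $U$ is empty.

A query has *bounded VC dimension* on $\mathcal C$ if the following holds for every partition $(\bar x,\bar y)$ of its arguments. For some $d$, no $\mathcal A\in\mathcal C$ contains tuples $(\bar a_i)_{i\in[d]}$ and $(\bar b_J)_{J\subseteq[d]}$ with $Q(\bar a_i,\bar b_J)\iff i\in J$.

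A graph class is a *transduction* of $\mathcal C$ if its members arise from structures in $\mathcal C$ by adding unary relations, applying a fixed FO formula $\varphi(x,y)$, and passing to an induced subgraph. A class is *monadically dependent* if the class of all graphs is not a transduction of it.

**Nowhere Dense Classes.** A *depth-$d$ minor* is a minor with branch sets of radius at most $d$. A graph class is *nowhere dense* if, for each $d$, its depth-$d$ minors have bounded clique number. It has *bounded expansion* if, for each $d$, they have bounded average degree. Both notions apply to structures via their Gaifman graphs; see [19].

**Theorem 4.**

*(a) [1, 5] Every FO formula has bounded VC dimension on every nowhere dense class of structures. In particular, such classes and their transductions are monadically dependent.*

*(b) [9, 20] A monadically dependent graph class that excludes some $K_{t,t}$ as a subgraph is nowhere dense.*

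*(c) [26] A transduction of a graph class of bounded expansion that excludes some $K_{t,t}$ as a subgraph has bounded expansion.*

The next lemma is uniform quasi-wideness for tuples. Repetitions are harmless, since a repeated tuple is separated from itself by the set of its entries.

**Lemma 5 ([22]).** *For every nowhere dense graph class and all $r,k$, there is an $s$ with the following property. For every $m$, there is an $n$ such that every sequence of $n$ $k$-tuples in a graph of the class has $m$ members that are pairwise $r$-separated by one set of at most $s$ vertices.*

**Theorem 6.** *Fix a nowhere dense class $\mathcal C$, an FO formula $\varphi(\bar x,\bar y)$, and $\varepsilon>0$. After preprocessing $\mathcal A\in\mathcal C$ in time $O(|A|^{1+\varepsilon})$, one can compute in constant time*

*(a) [24] for a given tuple, the lexicographically least solution of $\varphi$ that is not smaller than it, if there is one, and*

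*(b) [3, Theorem 1] for a given $\bar a$, the number of $\bar b$ with $\mathcal A\models\varphi(\bar a,\bar b)$.*

Part (a) includes testing and constant-delay enumeration. Part (b) is stated in [3] for effectively nowhere dense classes; as noted there, effectivity is not needed for fixed $\varphi$ and $\varepsilon$.

We use two further facts, for fixed $k$ and $\varepsilon$. An $n$-vertex graph from a nowhere dense class has $O(n^{1+\varepsilon})$ cliques of size at most $k$ [2, Lemma 10]. A function defined on $m$ tuples from $[n]^k$ can be stored in time $O(mn^\varepsilon)$ with constant lookup time [24, Theorem 3.1].

**Guards.** We first recall a standard encoding.

**Lemma 7.** *Fix a graph class $\mathcal G$ of bounded expansion and a signature $\tau$. There are FO formulae that, for every $G\in\mathcal G$ and every $\tau$-structure on $V(G)$ whose tuples are cliques of $G$, define this structure in some expansion of $G$ by unary relations.*

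*Proof.* Colour $G$ properly with boundedly many colours such that any two colours induce a star forest [19]. Orient each edge towards the centre of its star. If $v$ has an out-neighbour of colour $c$, then this is its only neighbour of colour $c$. Marking these vertices $v$, for each $c$, makes boundedly many partial out-neighbour functions definable.

Every tournament has a vertex that reaches all others in at most two steps. Hence, each non-empty tuple forming a clique equals $(t_1(v),\dots,t_k(v))$ for some vertex $v$ and some terms $t_i$ of depth at most 2. For each relation and each tuple of terms, mark the vertices $v$ that yield a tuple of the relation. Encode nullary relations by full or empty unary ones. ∎

For a nowhere dense class $\mathcal C$, the formula $\gamma_0$ saying "equal or adjacent in the Gaifman graph" is a guard. By the bipartite Ramsey theorem, a disjunction of two guards is a guard.

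**Lemma 8.** *If $\gamma$ is a guard for a nowhere dense class $\mathcal C$, then $\{\gamma(\mathcal A):\mathcal A\in\mathcal C\}$ is nowhere dense. It has bounded expansion if $\mathcal C$ does.*

*Proof.* The first statement follows from Theorem 4(a) and (b). For the second, Lemma 7 shows that the class is a transduction of the Gaifman graphs of $\mathcal C$, so Theorem 4(c) applies. ∎

**Limits.** We use basic model theory as in [25]. A *limit* of a class is an $\aleph_1$-saturated, usually infinite, model $\mathbb M$ of the FO sentences that hold throughout the class. We write $\bar a\equiv_S\bar b$ if the two tuples have the same type over $S$. For fixed parameters, the conclusion of Lemma 5 is an FO sentence. By Lemma 8, it therefore holds in $\gamma(\mathbb M)$ for every guard $\gamma$.

## 3 Tame Logics on Nowhere Dense Classes

We first state the tools for Theorem 1 and then combine them. Fix a nowhere dense class $\mathcal C$ of $\sigma$-structures.

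A pair of elements of a limit of $\mathcal C$ is *tight* if it satisfies some guard for $\mathcal C$. A set or tuple is tight if all its pairs are. A finite tight tuple is a $\gamma$-clique for a single guard $\gamma$. The following two results are proved in Section 5.

**Lemma 9 (Chordality).** *Let $\mathbb M$ be a limit of $\mathcal C$.*

*(a) For every guard $\gamma$ and every $\ell$, there is an $s$ such that every non-tight pair is $\ell$-separated in $\gamma(\mathbb M)$ by a set of at most $s$ other elements.*

*(b) The graph of tight pairs is chordal.*

By compactness, part (b) says that the short cycles of any guard have chords in a larger guard. It plays the role that fraternal augmentations [19] play for bounded expansion, while keeping the class nowhere dense.

**Corollary 10.** *Let $Y$ be a finite non-empty subset of a limit of $\mathcal C$, and let $\rho\in\mathbb N$. There are $v\in Y$ and a finite set $F$ with $v\notin F$ such that*

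- *$F\cup\{v\}$ is tight,*
- *$F$ contains every element of $Y\setminus\{v\}$ that is tight with $v$, and*
- *$v$ and $Y\setminus\{v\}$ are $\rho$-separated by $F$.*

Next, we identify what tameness says about a single query $Q$. An *$(r,s)$-obstruction of length $m$* consists of a structure $\mathcal A\in\mathcal C$, a set $S\subseteq A$ with $|S|\le s$, a partition $(\bar x,\bar y)$ of the arguments of $Q$, and pairs $(\bar a_i,\bar b_i)_{i\in[m]}$ such that

- $\bar a_i$ and $\bar b_i$ are $r$-separated by $S$ for all $i$, and
- $Q(\bar a_i,\bar b_i)$ and $Q(\bar a_i,\bar b_j)$ have opposite truth values for all $i<j$.

We call $Q$ *$r$-separable* on $\mathcal C$ if, for every $s$, its $(r,s)$-obstructions have bounded length. Note that $r$ does not depend on $s$. We prove the next lemma in Section 6.

**Lemma 11.** *Let $\mathcal L$ be a logic, and suppose that $Q\in\mathcal L[\sigma]$ is not $r$-separable on $\mathcal C$ for any $r$. Then some binary query of $\mathcal L$ defines all graphs, as induced subgraphs, on a nowhere dense class. This class has bounded expansion if $\mathcal C$ does.*

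It remains to reduce separable queries to FO. Fix $Q$ and $r$ such that $Q$ is $r$-separable on $\mathcal C$. Let $\mathcal C^+$ consist of all structures $(\mathcal A,Q(\mathcal A),<)$, where $\mathcal A\in\mathcal C$ and $<$ is a linear order on $A$. Let $\sigma^+$ be their signature, and let $\mathbb M$ be a limit of $\mathcal C^+$. Types now refer to $\sigma^+$. Paths and tightness still refer to the $\sigma$-reduct, which is a limit of $\mathcal C$.

For a finite set $S$, we write
$$(\bar a,\bar b)\rightsquigarrow_S(\bar a^*,\bar b^*)$$
if there are arbitrarily long sequences $(\bar a_i,\bar b_i)_i$ with
$$\bar a_i\bar b_i\equiv_S\bar a\bar b\ \text{ for all } i,\qquad \bar a_i\bar b_j\equiv_S\bar a^*\bar b^*\ \text{ for all } i<j.$$
Informally, the second pair combines the halves of two different copies of the first. The relation passes to subtuples, and it implies $\bar a\equiv_S\bar a^*$ and $\bar b\equiv_S\bar b^*$. The following lemma is also proved in Section 6.

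**Lemma 12 (Recombination).** *Suppose that $(\bar a,\bar b)\rightsquigarrow_S(\bar a^*,\bar b^*)$.*

*(a) We have $(\bar b,\bar a)\rightsquigarrow_S(\bar b^*,\bar a^*)$.*

*(b) For every $\bar c$, there is a $\bar c^*$ with $(\bar a\bar c,\bar b)\rightsquigarrow_S(\bar a^*\bar c^*,\bar b^*)$.*

*(c) If an entry of $\bar a$ and an entry of $\bar b$ are $\ell$-separated by $S$, then so are the corresponding entries of $\bar a^*$ and $\bar b^*$.*

*Moreover, for arbitrary tuples and finite $S$:*

*(d) If $\bar b\equiv_S\bar b'$, then for every $\bar a$, there is a $\bar b^*$ with $(\bar a,\bar b)\rightsquigarrow_S(\bar a,\bar b^*)$ and $(\bar a,\bar b')\rightsquigarrow_S(\bar a,\bar b^*)$.*

We now specify the new relations. For each guard $\gamma$ and each $\mathrm{FO}[\sigma^+]$ formula $\theta(\bar x)$, including sentences, let $R_{\gamma,\theta}$ denote the set of $\gamma$-cliques that satisfy $\theta$. Let $\sigma^*$ be the countable signature consisting of $\sigma$ and all these symbols. It contains neither $Q$ nor $<$.

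We write $\bar a\sim\bar a'$ if the tuples satisfy the same $\mathrm{FO}[\sigma^*]$ formulae in $\mathbb M$. In that case, corresponding tight subtuples have the same $\sigma^+$-type. By saturation, every finite extension of $\bar a$ is $\sim$-equivalent to an extension of $\bar a'$.

Our aim is to show that $\sim$ preserves $Q$. For the induction, we need a more general statement. A *frame* consists of a finite set $V$ of variables, a partition of $V$ into *blocks*, and a *budget* function $\beta\colon V\to[-r-1,r]$. A *cut* of an assignment $f\colon V\to\mathbb M$ is a triple $(S,D,E)$ such that

- $S$ is a finite subset of $\mathbb M$,
- $V=D\uplus E$, where $D$ and $E$ are unions of blocks, and
- $f(x)$ and $f(y)$ are $(\beta(x)+\beta(y))$-separated by $S$ for all $x\in D$ and $y\in E$.

A set $Z$ of assignments is *closed* if, for every $f\in Z$ and every cut $(S,D,E)$ of $f$, it contains all $f^*$ with $(f|_D,f|_E)\rightsquigarrow_S(f^*|_D,f^*|_E)$.

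**Lemma 13 (Intersection).** *Let $Z$ and $Z'$ be closed for the same frame. Suppose that $f\in Z$, $f'\in Z'$, $f\sim f'$, and $f$ maps each block to a tight set. Then $Z\cap Z'\neq\emptyset$.*

*Proof.* Let $n_j$ be the number of variables with budget $j$. We use induction on $(n_r,n_{r-1},\dots,n_{-r-1})$ in lexicographic order. If $V=\emptyset$, then $f=f'$.

Otherwise, apply Corollary 10 to $Y:=f(V)$ and $\rho:=2r$ to obtain $v$ and $F$. Let $X:=f^{-1}(v)$, let $W$ be the union of the blocks that meet $X$, and let $b:=\max\beta(X)$. If $b\ge-r$, introduce a set $N$ of $|F|$ new variables, and extend $f$ to an assignment $g$ that maps $N$ onto $F$. If $b=-r-1$, let $N:=\emptyset$ and $g:=f$. Extend $f'$ to $g'$ with $g\sim g'$, and put
$$K:=(W\setminus X)\cup N.$$
Since blocks have tight images, $g(X\cup K)\subseteq F\cup\{v\}$. Hence, $g(X\cup K)$ is tight.

We define a new frame on $V^-:=(V\setminus W)\cup K$. Its blocks are the old blocks outside $W$, together with $K$ if $K\neq\emptyset$. Budgets on $V\setminus W$ are unchanged, each $x\in W\setminus X$ gets budget $\max(\beta(x),b-1)$, and each variable in $N$ gets budget $b-1$. The numbers $n_j$ with $j>b$ stay the same and $n_b$ decreases, so the induction hypothesis applies to this frame.

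Call an assignment $h$ on $V\cup N$ *admissible* if

- (A1) $h|_{X\cup K}$ has the same type as $g|_{X\cup K}$, and
- (A2) $h(x)$ and $h(y)$ are $(\beta(x)+\beta(y))$-separated by $h(K)$ for all $x\in X$ and $y\in V\setminus W$.

The assignment $g$ is admissible: (A2) holds by the choice of $F$ if $b\ge-r$, and it is void otherwise. The assignment $g'$ is admissible too, since $g(X\cup K)$ is tight and (A2) is expressible in $\mathrm{FO}[\sigma]$. By (A1), every admissible $h$ satisfies $h(X)\cap h(K)=\emptyset$. Let
$$Z^-:=\{h|_{V^-} : h\text{ is admissible and }h|_V\in Z\},$$
and define $Z'^-$ from $Z'$ in the same way.

**Claim.** *$Z^-$ and $Z'^-$ are closed for the new frame.*

*Proof of the claim.* It suffices to consider $Z^-$. Let $h$ be admissible with $h|_V\in Z$, let $(S,D,E)$ be a cut of $h|_{V^-}$, and suppose that $(h|_D,h|_E)\rightsquigarrow_S(e|_D,e|_E)$. We have to show that $e\in Z^-$. By Lemma 12(a), we may assume $K\subseteq D$. By Lemma 12(b), $e$ extends to an assignment $h^*$ on $V\cup N$ with
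$$(h|_{D\cup X},h|_E)\rightsquigarrow_S(h^*|_{D\cup X},h^*|_E).$$
All new budgets on $K$ are at least $b-1$. Thus, for $x\in X$ and $y\in E$:

> (∗) Every path of length less than $\beta(x)+\beta(y)$ from $h(K)$ to $h(y)$ meets $S$.

By (A2), a path of length at most $\beta(x)+\beta(y)$ from $h(x)$ to $h(y)$ meets $h(K)$, and it does so after its first vertex. By (∗), it therefore meets $S$. Since no budget on $V\cap V^-$ has decreased, $(S,V\setminus E,E)$ is a cut of $h|_V$ in the old frame. As $Z$ is closed, we obtain $h^*|_V\in Z$.

It remains to check that $h^*$ is admissible. Condition (A1), and condition (A2) for $y\in D$, follow from $h^*|_{D\cup X}\equiv_S h|_{D\cup X}$. So let $x\in X$ and $y\in E$, and suppose that a path of length at most $\beta(x)+\beta(y)$ from $h^*(x)$ to $h^*(y)$ avoids $h^*(K)$. By Lemma 12(c), it meets $S$. Split it at its last vertex $w$ in $S$.

Since $h^*|_{D\cup X}\equiv_S h|_{D\cup X}$, the first part yields a path of the same length from $h(x)$ to $w$ that avoids $h(K)$. Since $h^*(y)\equiv_S h(y)$, the second part yields a path of the same length from $w$ to $h(y)$ that meets $S$ only in $w$. By (A2) for $h$, their concatenation meets $h(K)$. This can only happen on the second path, after $w$. The rest of that path contradicts (∗). ◁

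We have $g|_{V^-}\in Z^-$ and $g'|_{V^-}\in Z'^-$. These assignments are $\sim$-equivalent and map blocks to tight sets. By induction, there are admissible $h,h'$ that agree on $V^-$ and satisfy $h|_V\in Z$ and $h'|_V\in Z'$.

Let $S:=h(K)=h'(K)$. Then $(S,V\setminus W,W)$ is a cut of both $h|_V$ and $h'|_V$. Indeed, (A2) covers the variables in $X$, and the other variables in $W$ are mapped into $S$. Moreover, $h|_W\equiv_S h'|_W$ by (A1). Lemma 12(d), applied with $\bar a:=h|_{V\setminus W}$, gives an assignment that lies in both $Z$ and $Z'$. ∎

*Proof of Theorem 1.* Assume (c). The Gaifman graph of an expansion by $\gamma$-cliques is a subgraph of $\gamma(\mathcal A)$. These expansions thus form a nowhere dense class by Lemma 8, and (a) follows from Theorem 4(a). The implication from (a) to (b) is immediate.

Assume (b). Let $Q\in\mathcal L[\sigma]$, and let $\mathcal C$ be nowhere dense. By Lemma 11, $Q$ is $r$-separable on $\mathcal C$ for some $r$. Take the frame whose variables are the arguments of $Q$, with singleton blocks and all budgets equal to $r$. Separability is expressed by a set of FO sentences, so it holds in every limit of $\mathcal C^+$. Hence, both $Q$ and its complement are closed there: a violation would give arbitrarily long $(r,|S|)$-obstructions. By Lemma 13, $\sim$-equivalent tuples in a limit agree on $Q$.

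Suppose that $Q$ is not equivalent on $\mathcal C^+$ to any $\mathrm{FO}[\sigma^*]$ formula. By compactness, there are tuples in two models of the theory of $\mathcal C^+$ that satisfy the same $\mathrm{FO}[\sigma^*]$ formulae and differ on $Q$. The nullary symbols of $\sigma^*$ make the two models elementarily equivalent. They therefore embed elementarily into a common limit, a contradiction.

So $Q$ is defined by an $\mathrm{FO}[\sigma^*]$ formula $\psi$. This formula mentions finitely many symbols $R_{\gamma,\theta}$, and the disjunction of $\gamma_0$ and their guards is a guard. Choosing any linear order on each $\mathcal A\in\mathcal C$ gives the expansions required in (c).

The same proof works for bounded expansion, by the last sentence of Lemma 11. In that case, the graphs $\gamma(\mathcal A)$ have bounded expansion by Lemma 8, and they are FO-definable in $\mathcal A$. Lemma 7 then replaces the new relations by unary ones. ∎

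*Proof of Corollary 2.* For (i), take all queries that reduce to FO on every nowhere dense class. They are closed under first-order operations, since finitely many guards can be joined by disjunction. They are also closed under relativisation to $U$. For this, reduce the query on the class of $\sigma$-reducts induced by $U$, relativise the formula and the guard, and join the guard with $\gamma_0$. Thus, these queries form a logic. By Theorem 1, it is tame and contains every tame logic.

For (ii), the new relations in the proof of Theorem 1 are defined by fixed FO formulae in $(\mathcal A,Q(\mathcal A),<)$. Compute them, and apply Theorem 6 to the expansion.

For (iii), if the logic is tame, then each of the hereditary closures is a transduction of a nowhere dense class of expansions. It is therefore monadically dependent, and FO model checking on it is fixed-parameter tractable [8]. If the logic is not tame, then one of the closures is the class of all graphs, where the problem is $\mathsf{AW}[*]$-hard. ∎

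## 4 Counting Types in Almost-Linear Time

We now derive Theorem 3 from Lemma 9. Fix a nowhere dense class $\mathcal C$. Choose guards $\gamma_0,\gamma_1,\dots$ such that each implies the next and every guard implies one of them. An invariant of tuples *determines* another one if equal values of the first imply equal values of the second, across all structures in $\mathcal C$.

We run colour refinement on cliques. The *diagram* $d_0(\bar a)$ consists of the atomic type of $\bar a$ and the set of pairs of positions that satisfy $\gamma_0$. The diagram $d_{\ell+1}(\bar a)$ consists of $d_\ell(\bar a)$, the set of pairs that satisfy $\gamma_{\ell+1}$, and the multiset
$$\{\!\{\,d_\ell(\bar a_Ib) : b\in A,\ \bar a_Ib\text{ is a }\gamma_{\ell+1}\text{-clique}\,\}\!\}\tag{1}$$
for every $\gamma_{\ell+1}$-clique $\bar a_I$, including the empty one. Induction on $\ell$ gives the following.

- (D1) For $j\le\ell$, the diagram $d_\ell(\bar a)$ determines $d_j$ of every subtuple of $\bar a$, in any order.
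- (D2) The diagram $d_\ell(\bar a)$ is determined by the pairs that satisfy $\gamma_\ell$ and the diagrams $d_\ell(\bar a_I)$ of the $\gamma_\ell$-cliques $\bar a_I$.
- (D3) The diagram $d_\ell(\bar a)$ is determined by the $\mathsf C_{q'}$-type of $\bar a$, for some $q'$ depending on $\ell$.

The *statistics* $\mathrm{st}_{\ell,m}(\bar a)$ is the multiset of the diagrams $d_\ell(\bar a\bar b)$, where $\bar b$ ranges over all tuples of length at most $m$. We will compress it to constant size.

A *summary* is given by a level $\ell$ and finitely many formulae $\psi(\bar x,\bar z)$, each a Boolean combination of formulae $\gamma_j(u,v)$ with $j\le\ell$. A *witness* for $\bar a$ is a tuple $\bar b$ such that $\bar a\bar b$ satisfies one of these formulae. We require the number of witnesses to be bounded, over all tuples $\bar a$ in all structures in $\mathcal C$. The value of the summary at $\bar a$ is the multiset of the diagrams $d_\ell(\bar a\bar b)$ of its witnesses. Being a witness can be read from the diagram, so any finitely many summaries are determined by a single one.

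**Lemma 14.** *Let $P$ be a graph on the variables $\bar x\bar z$ in which no variable of $\bar z$ is simplicial. For every $\ell$, there is an $\ell'\ge\ell$ such that*
$$\psi(\bar x,\bar z):=\bigwedge_{uv\in E(P)}\gamma_\ell(u,v)\ \wedge\bigwedge_{u\neq v,\ uv\notin E(P)}\neg\gamma_{\ell'}(u,v)$$
*has a bounded number of witnesses.*

*Proof.* Suppose not. By compactness, some limit contains a tuple $\bar a$ and infinitely many tuples $\bar b$ such that, in $\bar a\bar b$, the edges of $P$ satisfy $\gamma_\ell$ and the non-edges are not tight. Variables with equal values have the same closed neighbourhood in $P$, so they cannot both lie on an induced cycle of length at least 4. Hence, $P$ is chordal by Lemma 9(b).

Pass to an infinite subfamily on which each variable is constant or takes pairwise distinct values. Let $Z$ be a connected component of the subgraph induced by the non-constant variables. Then $Z$ consists of variables of $\bar z$, and its set $J$ of outside neighbours consists of constant variables.

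Any two variables in $J$ are joined by a path through $Z$. Their values are therefore joined by $\gamma_\ell$-walks of bounded length whose interiors avoid any prescribed finite set. By Lemma 9(a), the values are tight, so $J$ is a clique of $P$. Dirac's theorem now gives a variable in $Z$ that is simplicial in $P[Z\cup J]$. It is then simplicial in $P$, a contradiction. ∎

**Lemma 15.** *For all $k,\ell,m$, some summary determines $\mathrm{st}_{\ell,m}$ on $k$-tuples.*

*Proof.* Let $P$ be a graph on variables $\bar x\bar z$ with $|\bar x|=k$. A *weighting* $w$ of level $\ell$ assigns to every clique $I$ of $P$, including the empty one, an integer-valued function $w_I$ of diagrams of level $\ell$. Writing $\bar c:=\bar a\bar b$, and using brackets for truth values, put
$$\mathrm{val}_{P,\ell,w}(\bar a):=\sum_{\bar b}\ \prod_{uv\in E(P)}[\gamma_\ell(c_u,c_v)]\ \prod_I w_I\bigl(d_\ell(\bar c_I)\bigr).\tag{2}$$

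By (D2), the number of $\bar b$ for which $\bar a\bar b$ has a prescribed diagram is a sum of this form, with an extra factor $1-[\gamma_\ell(c_u,c_v)]$ for each non-edge. Expanding these factors gives a signed sum of values (2). Only finitely many graphs $P$ occur. It thus suffices to find, for each $P$ and $\ell$, one summary that determines (2) for all weightings $w$. We use induction on $|\bar z|$ and, subordinate to it, on the number of non-edges.

Suppose that a variable $z$ of $\bar z$ is simplicial, with neighbourhood $J$. In every non-zero term of (2), $\bar c_J$ is a $\gamma_\ell$-clique. Sum the product of the factors involving $z$ over all values of $z$. By (1) and (D1), the result is a function of $d_{\ell+1}(\bar c_J)$. Multiply it into $w_J$, and absorb the remaining factors $[\gamma_\ell(c_u,c_v)]$ into the weights of the edges. This turns (2) into $\mathrm{val}_{P-z,\ell+1,w'}(\bar a)$, where $w'$ depends only on $w$. The induction hypothesis applies.

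Otherwise, take $\ell'$ and $\psi$ from Lemma 14. The summary given by $\ell'$ and $\psi$ determines the part of the sum (2) that ranges over the witnesses of $\psi$. This part arises from (2) by inserting a factor $1-[\gamma_{\ell'}(c_u,c_v)]$ for every non-edge. After expansion, it equals $\mathrm{val}_{P,\ell,w}(\bar a)$ plus a signed sum of values of level $\ell'$ for graphs with fewer non-edges. By induction, summaries determine the latter values, and hence also $\mathrm{val}_{P,\ell,w}(\bar a)$. ∎

**Lemma 16.** *Let $\Sigma$ be a summary on $(k+1)$-tuples. For some $\ell$ and $m$, $\mathrm{st}_{\ell,m}(\bar a)$ determines the multiset $\{\!\{\Sigma(\bar aa):a\in A\}\!\}$.*

*Proof.* Let $\Sigma$ have level $\ell$ and at most $N$ witnesses, each of length at most $p$. Put $m:=1+Np$. For a multiset $\lambda=\{\!\{\delta_1,\dots,\delta_j\}\!\}$ of diagrams with $j\le N$, let $n_\lambda$ be the number of $a$ with $\Sigma(\bar aa)=\lambda$. Let $e_\lambda$ count the tuples $(a,\bar b_1,\dots,\bar b_j)$ in which the $\bar b_i$ are distinct witnesses for $\bar aa$ with $d_\ell(\bar aa\bar b_i)=\delta_i$.

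By (D1), $\mathrm{st}_{\ell,m}(\bar a)$ determines every $e_\lambda$. Moreover,
$$e_\lambda=\sum_{\lambda'\supseteq\lambda}c_{\lambda,\lambda'}\,n_{\lambda'},$$
where $c_{\lambda,\lambda'}>0$ is the number of embeddings of $\lambda$ into $\lambda'$. Downward induction on the size of $\lambda$ recovers all $n_\lambda$. ∎

*Proof of Theorem 3.* We show by induction on $q$ that, for every $k$, some summary determines the $\mathsf C_q$-type of $k$-tuples. For $q=0$, take level 0 with the empty tuple as the only witness. The $\mathsf C_{q+1}$-type of $\bar a$ is determined by its atomic type and the multiset of the $\mathsf C_q$-types of the tuples $\bar aa$. By the induction hypothesis and Lemma 16, these are determined by some $\mathrm{st}_{\ell,m}(\bar a)$. By Lemma 15, they are thus determined by a summary.

Let the name of $\bar a$ be the value of the summary for $k$ and $q$. Then (a) holds, and (b) follows from (D3). Suppose that the summary has level $\ell$ and witnesses of length at most $m$, and let $n:=|A|+|B|$.

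The preprocessing first prepares constant-time tests for atoms and for $\gamma_0,\dots,\gamma_\ell$, using Theorem 6(a). Then, for $j=1,\dots,\ell$, it computes an integer code for the multiset (1) of level $j$ of every $\gamma_j$-clique of length at most $k+m+\ell-j$. Given the codes of lower levels, each diagram in such a multiset is a record of constant size that can be assembled in constant time.

By Lemma 8 and the clique bound in Section 2, there are $O(n^{1+\varepsilon/2})$ cliques of the lengths involved, and Theorem 6(a) enumerates them. We group the cliques by prefix and sort the resulting multisets, jointly for both structures. This yields the codes, which we store with constant lookup time. Finally, we apply Theorem 6(a) to the formulae of the summary. The total time is $O(n^{1+\varepsilon})$.

Given $\bar a$, Theorem 6(a) lists its boundedly many witnesses in constant time. We assemble their diagrams and return them in sorted order. ∎

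## 5 Proof of Lemma 9 and of Corollary 10

*Proof of Lemma 9.* Let $(a,b)$ be a non-tight pair, let $\theta(x,y)$ belong to its type, and let $n\in\mathbb N$. Let $\chi$ be the sentence saying that there are $2n$ distinct elements $x_1,\dots,x_n,y_1,\dots,y_n$ with $\theta(x_i,y_j)$ for all $i,j$. By the bipartite Ramsey theorem,
$$\gamma_0(x,y)\vee\bigl(\neg\chi\wedge(\theta(x,y)\vee\theta(y,x))\bigr)$$
is a guard. The pair $(a,b)$ does not satisfy it, so $\mathbb M\models\chi$. By saturation, there are arbitrarily large families of distinct elements $a_i,b_j$ such that every pair $(a_i,b_j)$ has the type of $(a,b)$.

Given $\gamma$ and $\ell$, take $s$ from Lemma 5 for the graphs defined by $\gamma$, radius $2\ell$, and tuples of length 2. Apply that lemma to the pairs $(a_i,b_i)$, and discard the at most $s$ pairs that meet the separator. For every $m$, we obtain the following.

> (†) There are a set $S$ with $|S|\le s$ and elements $a_1,b_1,\dots,a_m,b_m\notin S$ such that each $(a_i,b_j)$ has the type of $(a,b)$, and the pairs $(a_i,b_i)$ are pairwise $2\ell$-separated by $S$ in $\gamma(\mathbb M)$.

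In particular, $a_1$ and $b_2$ are $\ell$-separated by at most $s$ other elements. This is a first-order property, so it holds for $(a,b)$ as well. This proves (a).

For (b), suppose that the tight pairs contain an induced cycle of length $\ell\ge4$. Choose a guard $\gamma$ that contains its edges, and two non-consecutive vertices $a,b$ on it. Take (†) with $m>s^3+1$. For every $i<m$, saturation gives a copy of the cycle, of the same type, with $a_i$ and $b_{i+1}$ in place of $a$ and $b$.

Both arcs between $a_i$ and $b_{i+1}$ meet $S$ in their interiors. Follow each arc from $a_i$ up to its first vertex in $S$. Together, the two segments form a path $P_i$ whose ends lie in $S$ and whose interior contains $a_i$ and avoids $S$. The ends lie in the interiors of different arcs. They are therefore distinct and non-consecutive on the cycle, and hence not tight.

The interiors of the paths $P_i$ are pairwise disjoint, because the $a_i$ are pairwise $2\ell$-separated by $S$. By the choice of $m$, some $s+1$ of these paths have the same ends. No set of $s$ other elements $\ell$-separates these ends, which contradicts (a). ∎

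*Proof of Corollary 10.* Let $X_0:=Y$. Obtain $X_{j+1}$ from $X_j$ by adding, for each non-tight pair in $X_j$, a finite set of other elements that $\rho$-separates this pair in the Gaifman graph. Such sets exist by Lemma 9(a). Let $T$ be the finite graph of tight pairs on $X_\rho$.

Let $\ell\le\rho$, and consider a path of length at most $\ell$ in the Gaifman graph with ends in $X_{\rho-\ell}$. We claim that some of its vertices form a path of $T$ with the same ends. This is clear if the ends are tight, which covers $\ell\le1$. Otherwise, the path has an inner vertex in $X_{\rho-\ell+1}$, and we apply induction on $\ell$ to its two parts.

By Lemma 9(b), $T$ is chordal. Delete simplicial vertices outside $Y$ for as long as possible. The remaining graph $T'$ has a simplicial vertex $v$, which must lie in $Y$. Let $F$ be its neighbourhood in $T'$. Then $F\cup\{v\}$ is tight, and $F$ contains all other elements of $Y$ that are tight with $v$.

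A path can always skip an inner vertex that is simplicial. Thus, every path of length at most $\rho$ in the Gaifman graph from $v$ to $Y\setminus\{v\}$ includes the vertices of a path of $T'$ with the same ends. The second vertex of that path lies in $F$. ∎

## 6 Proof of Lemmas 11 and 12

We begin with a criterion for adding vertices without losing sparsity.

**Lemma 17.** *Let $\mathcal G$ be a class of graphs $G$, each with a set $N_G$ of* new *vertices. Suppose that, for every $d$, there is a $t$ such that in each $G\in\mathcal G$ the new vertices are pairwise $d$-separated by one set of at most $t$ vertices. If the graphs $G-N_G$ form a nowhere dense class, or a class of bounded expansion, then so does $\mathcal G$.*

*Proof.* Let $H$ be a depth-$d$ minor of $G$. Take a set of at most $t$ vertices that $(6d+2)$-separates the new vertices, and discard the branch sets meeting it. Among the remaining branch sets, those that contain new vertices are pairwise non-adjacent, and no two of them have a common neighbour. The others form a depth-$d$ minor $H_0$ of $G-N_G$. Hence, the clique number of $H$ exceeds that of $H_0$ by at most $t+1$, and $|E(H)|\le|E(H_0)|+(t+1)|V(H)|$. ∎

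*Proof of Lemma 11.* Let $k$ be the arity of $Q$. For every $r$, there is an $s$ that admits arbitrarily long $(r,s)$-obstructions. Subsequences of obstructions are obstructions, and an obstruction for $r$ is one for every smaller radius. By the pigeonhole principle, we may therefore use the same partition of the arguments throughout. Negating $Q$ if necessary, we may also assume that $Q(\bar a_i,\bar b_j)$ holds for $i=j$ and fails for $i<j$. By Ramsey's theorem, we may assume that its value for $i>j$ is constant within each obstruction.

Fix $r$. Apply Lemma 5 to the tuples $\bar a_i\bar b_i$, and add the resulting separator to $S$. Now all of the tuples $\bar a_1,\bar b_1,\dots,\bar a_m,\bar b_m$ are pairwise $r$-separated by $S$. The size of $S$ is bounded independently of $m$, but it may grow with $r$. We show that only a small part of $S$ matters at each fixed distance.

For $\alpha\in[k]$ and $d\le r$, consider the elements $w\in S$ that are reachable from the $\alpha$-th entry of $\bar a_i\bar b_i$ by a path of length at most $d$ meeting $S$ only in $w$. After passing to a subsequence, they form a set $S_{\alpha,d}$ that does not depend on $i$.

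Since $\mathcal C$ is nowhere dense, there is a $t(d)\ge2$ such that $K_{t(d),t(d)}$ is not a depth-$d$ minor of any of its Gaifman graphs. If $2d\le r$ and $m\ge t(d)$, then $|S_{\alpha,d}|<t(d)$. Otherwise, the $\alpha$-th entries would lie outside $S$, and their balls of radius $d$ in $G_{\mathcal A}-S$ would be disjoint and adjacent to all of $S_{\alpha,d}$. This gives the excluded minor. Taking $m$ large, we conclude:

> (‡) For $2d\le r$, the $2m$ tuples are pairwise $d$-separated by $\bigcup_\alpha S_{\alpha,d}$, a set of at most $k\,t(d)$ elements.

Let $H_r$ be the disjoint union of all graphs with at most $r$ vertices, up to isomorphism. List its edges as $u_1v_1,\dots,u_ev_e$, and keep exactly $e$ pairs of the obstruction. We extend $\mathcal A$ to a structure $\mathcal B_r$ by the vertices of $H_r$ and by elements $p_i,q_i$ for $i\in[e]$. Unary relations mark the $p_i$, the $q_i$, and the old universe $U:=A$. Binary relations, one for each position, link $p_i$ to the entries of $\bar a_i$ and $q_i$ to those of $\bar b_i$. One more binary relation links $p_i$ to $u_i$ and $q_i$ to $v_i$.

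We apply Lemma 17 twice to the class of all $\mathcal B_r$. First, add the $p_i$ and $q_i$. The hypothesis of the lemma holds by (‡), since the finitely many $r<2d$ only affect the constant. Second, add the vertices of $H_r$. Each $p_i$ and each $q_i$ has exactly one neighbour among them. Thus, a path between two distinct vertices of $H_r$ contains a path of the previous graph between two distinct elements added in the first step, and the same separators work. The class $\{\mathcal B_r:r\in\mathbb N\}$ is therefore nowhere dense, and it has bounded expansion if $\mathcal C$ does.

Using $Q^U$, the logic $\mathcal L$ defines the relation $D:=\{(p_i,q_j):Q(\bar a_i,\bar b_j)\}$. In each $\mathcal B_r$, this relation is given either by $i=j$ or by $i\ge j$. In both cases, the formula
$$D(p,q)\wedge\forall p'\,\forall q'\,\bigl(D(p,q')\wedge D(p',q)\rightarrow D(p',q')\bigr)$$
defines exactly the pairs $(p_i,q_i)$. Following the links to $u_i$ and $v_i$, a single binary query of $\mathcal L$ defines the edge relation of $H_r$ in $\mathcal B_r$ for every $r$. ∎

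In the next proof, part (c) is the semi-ladder argument of [11], and part (d) is the classical construction of a coheir.

*Proof of Lemma 12.* For (a), reverse the sequences.

For (b), take sequences as in the definition, and choose $\bar c_i$ with $\bar a_i\bar c_i\bar b_i\equiv_S\bar a\bar c\bar b$. By Ramsey's theorem and saturation, there is an infinite such sequence in which all tuples $\bar a_i\bar c_i\bar b_j$ with $i<j$ have the same type over $S$. Choose $\bar c^*$ such that $\bar a^*\bar c^*\bar b^*$ has this type.

For (c), suppose the contrary. Then there are arbitrarily long sequences of pairs $(a_i,b_i)$ such that $S$ $\ell$-separates $a_i$ from $b_i$, but not from $b_j$ for $j>i$. By Lemma 5, we may assume that the pairs are pairwise $\ell$-separated by a set $S'$ of bounded size. For each $i$ and each $w\in S'$, record the least length of an $S$-avoiding path from $w$ to $b_i$, if there is one of length at most $\ell$. Some indices $i<j$ have equal records.

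Take an $S$-avoiding path of length at most $\ell$ from $a_i$ to $b_j$. It contains some $w\in S'$. Replace its part after $w$ by a shortest $S$-avoiding path from $w$ to $b_i$. The result is an $S$-avoiding walk of length at most $\ell$ from $a_i$ to $b_i$, a contradiction.

For (d), let $M$ be the countable set of elements definable over $S$. Every non-empty definable subset of $\mathbb M$ has a $<$-least element, as this holds throughout $\mathcal C^+$. By the Tarski–Vaught test, $M$ is an elementary substructure. Moreover, $\bar b\equiv_M\bar b'$.

Each formula in the type of $\bar b$ over $M$ has a solution in $M$. This type is therefore consistent with the negations of all formulae over $M\bar a$ that have no solution in $M$. By saturation, there is a $\bar b^*\equiv_M\bar b$ such that every formula over $M\bar a$ satisfied by $\bar b^*$ has a solution in $M$. We show that $(\bar a,\bar b)\rightsquigarrow_S(\bar a,\bar b^*)$. The argument for $\bar b'$ is identical.

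Let $\theta$ and $\eta$ be formulae over $S$ with $\theta(\bar a,\bar b)$ and $\eta(\bar a,\bar b^*)$. We construct pairs $(\bar a_i,\bar b_i)$, with $\bar b_i$ in $M$, such that $\theta(\bar a_i,\bar b_i)$ and $\eta(\bar a,\bar b_i)$ hold for all $i$, and $\eta(\bar a_j,\bar b_i)$ holds for all $i<j$. Given the first $n-1$ pairs, consider
$$\chi(\bar y):=\exists\bar x\,\Bigl(\theta(\bar x,\bar y)\wedge\bigwedge_{i<n}\eta(\bar x,\bar b_i)\Bigr).$$
This formula has parameters in $M$, and it holds for $\bar b$, with witness $\bar a$. Hence, it holds for $\bar b^*$. So $\chi(\bar y)\wedge\eta(\bar a,\bar y)$ has a solution $\bar b_n$ in $M$, and we let $\bar a_n$ be a witness for $\chi(\bar b_n)$.

After reversal, we have arbitrarily long sequences with $\theta(\bar a_i,\bar b_i)$ for all $i$ and $\eta(\bar a_i,\bar b_j)$ for all $i<j$. Since $\theta$ and $\eta$ were arbitrary, saturation gives such sequences for the complete types. ∎

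## 7 Conclusion

On nowhere dense classes, first-order logic over guarded relations is the strongest logic of bounded VC dimension. Any logic that goes beyond it on one nowhere dense class defines all graphs on another (Theorem 1). Unrestricted counting does go beyond it, but its types are still controlled by colour refinement on guarded cliques (Theorem 3). Both results rest on the chordality of the union of all guards (Lemma 9).

We leave three questions open. Can exact $\mathsf C_q$-equivalence be decided in almost-linear time on nowhere dense classes? Can the compactness arguments be replaced by explicit bounds? Finally, is there a counterpart of Theorem 1 for all monadically dependent classes, and what replaces the guards there?

## References

1. H. Adler and I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.* 36, 2014.
2. S. van Bergerem, J. F. Lange, and N. Schweikardt. Complexity of clique-guarded first-order logic with counting. *MFCS*, 2026. arXiv:2606.24848.
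3. S. van Bergerem and N. Schweikardt. Counting on nowhere dense classes. arXiv:2609.18875, 2026.
4. M. Bojańczyk and P. Ohlmann. Rank-decreasing transductions. *LICS*, 2024. arXiv:2401.13328.
5. S. Braunfeld, A. Dawar, I. Eleftheriadis, and A. Papadopoulos. Monadic NIP in monotone classes of relational structures. *ICALP*, 2023.
6. J.-Y. Cai, M. Fürer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
7. G. A. Dirac. On rigid circuit graphs. *Abh. Math. Sem. Univ. Hamburg* 25, 1961.
8. J. Dreier, N. Mählmann, and S. Toruńczyk. First-order model checking on monadically dependent graph classes. arXiv:2611.08143, 2026.
9. Z. Dvořák. Induced subdivisions and bounded expansion. *European J. Combin.* 69, 2018.
10. Z. Dvořák, D. Král', and R. Thomas. Testing first-order properties for subclasses of sparse graphs. *J. ACM* 60, 2013.
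11. G. Fabiański, M. Pilipczuk, S. Siebertz, and S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.
12. M. Grobler, Y. Jiang, P. Ossona de Mendez, S. Siebertz, and A. Vigny. Discrepancy and sparsity. arXiv:2105.03693, 2021.
13. M. Grohe, S. Kreutzer, and S. Siebertz. Deciding first-order properties of nowhere dense graphs. *J. ACM* 64, 2017.
14. M. Grohe and N. Schweikardt. First-order query evaluation with cardinality conditions. *PODS*, 2018.
15. A. A. Ivanov. The structure of superflat graphs. *Fund. Math.* 143, 1993.
16. D. Kuske and N. Schweikardt. First-order logic with counting. *LICS*, 2017.
17. P. Lindström. On extensions of elementary logic. *Theoria* 35, 1969.
18. N. Mählmann, P. Ossona de Mendez, N. Schirrmacher, S. Siebertz, G. Stamoulis, D. M. Thilikos, and A. Vigny. A logic for minor-free graph classes: model checking, dependence, and combinatorial reconfiguration. arXiv:2610.05263, 2026.
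19. J. Nešetřil and P. Ossona de Mendez. *Sparsity: Graphs, Structures, and Algorithms*. Springer, 2012.
20. J. Nešetřil, P. Ossona de Mendez, M. Pilipczuk, R. Rabinovich, and S. Siebertz. Rankwidth meets stability. *SODA*, 2021.
21. J. Nešetřil, P. Ossona de Mendez, and S. Siebertz. Modulo-counting first-order logic on bounded expansion classes. *Discrete Math.* 347, 2024.
22. M. Pilipczuk, S. Siebertz, and S. Toruńczyk. On the number of types in sparse graphs. *LICS*, 2018. arXiv:1705.09336.
23. K.-P. Podewski and M. Ziegler. Stable graphs. *Fund. Math.* 100, 1978.
24. N. Schweikardt, L. Segoufin, and A. Vigny. Enumeration for FO queries over nowhere dense graphs. *J. ACM* 69, 2022.
25. K. Tent and M. Ziegler. *A Course in Model Theory*. Cambridge University Press, 2012.
26. S. Toruńczyk. Flip-width: cops and robber on dense graphs. *FOCS*, 2023.
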